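\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathscr B}
\newcommand{\Brec}{\mathscr B^{\mathrm{rec}}}
\newcommand{\HH}{\mathscr H}
\newcommand{\I}{\mathscr I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\unit}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
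\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Antipodes and idempotents]{Antipodes and idempotents: Hopf algebras from Feynman categories without connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'alvez-Carrillo, Kaufmann and Tonks attach a bi-algebra to a Feynman category and show that a canonical quotient is Hopf if the category is almost connected. We determine exactly when this quotient is Hopf, and we construct a Hopf algebra when it is not. For any factorization finite monoidal category satisfying the bi-algebra axioms, the quotient is Hopf if and only if the identities are the only idempotents. For a Feynman category it suffices to inspect the vertices. The proof shows that the bi-algebra equation itself forces unique factorization in the quotient. With no connectedness assumption at all, the bi-algebra of a Feynman category embeds into its Hopf envelope, which we compute in the symmetric and the non-symmetric case.
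\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hopf algebras of Goncharov, of Connes--Kreimer and of Baues were traced to a common source by G\'alvez-Carrillo, Kaufmann and Tonks \cite{HopfII}. Isomorphism classes of morphisms in a Feynman category \cite{feynman} are multiplied by the tensor product and co-multiplied by summing over factorizations. This gives a bi-algebra $\B$, and setting all identities equal to $1$ gives a quotient $\HH$. By the main theorem of that paper \cite[Theorem 1.1]{HopfII}, $\HH$ is a Hopf algebra if the Feynman category is \emph{almost connected}. Besides finiteness, this asks that identities factor only into isomorphisms and that, for some definite degree function, the degree zero part of $\HH$ be connected.

This leaves two questions. Which categories actually have an antipode on $\HH$? And which Hopf algebra belongs to those that do not? We answer the first for all monoidal categories that yield a bi-algebra, and the second for all Feynman categories that do.

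The closest earlier results assume some form of co-nilpotence. Kr\"ahmer and Rotheray \cite{KR} treat monoidal M\"obius categories with unique lifting of factorizations. Carlier and Kock \cite{CK} treat monoidal M\"obius decomposition spaces in the sense of \cite{DecI,DecII}. Kaufmann and Mo \cite{KM} treat pathlike bi-algebras, which become Hopf once their group-like elements are inverted. The passage from the absence of idempotents to an antipode is in substance the theory of M\"obius categories \cite{CLL}, and we claim no novelty for it.

The converse is of a different nature. The classical converses deduce the M\"obius property from the invertibility of all functions that are invertible on identities, or from M\"obius inversion in all subcategories; see \cite{CLL} and \cite[Theorems 6.1 and 6.3]{Leinster}. An antipode, however, directly inverts only the \emph{multiplicative} functions. We show that there are enough of these. Positivity and the bi-algebra equation force unique tensor factorization in $\HH$, a kind of property that is imposed as an axiom in \cite{feynman} and for the unique factorization categories of \cite{UFC}. Counting characters over finite fields then shows that an antipode forces connectedness.

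For the second question, we show that the obstruction to an antipode on $\B$ lies in the factors of idempotents, and that in a Feynman category these are products of unary morphisms. Inverting them in the convolution sense gives a Hopf algebra containing $\B$. It need not be pointed, so the construction goes beyond the settings above. The coordinate ring of $GL_2\times GL_1$ already arises from a category with two vertices.

\subsection*{Organization of the paper and overview of results}
The results are stated in \S\ref{preview}. The rest of \S\ref{general} proves unique factorization (Theorem \ref{trace}), the equivalence of antipodes and connectedness (Theorem \ref{rigid}), and the reduction to vertices (Proposition \ref{vertex}). Hopf envelopes are computed in \S\ref{envelopes}. The examples of \S\ref{examples} can be read directly after \S\ref{preview}, and \S\ref{summary} collects the conclusions.

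\subsection*{Notation}
The ground ring $R$ is any subring of $\mathbb R$, for instance $\Z$. Categories are essentially small. We write $\Delta^{(n)}$ for the iterated co-product with $n$ tensor factors, and $*$ for convolution, whose unit we denote by $\eps$. A tensor of basis elements \emph{occurs} in an expression if its coefficient is non-zero. On a monoid algebra, $\zeta$ is the character sending each element of the monoid to $1$. The free and the free commutative algebra on a module $C$ are $TC$ and $\Sym C$, and $\amalg$ is the free product of algebras.

\section{The general case: Hopf quotients from monoidal categories}
\label{general}

\subsection{Preview}
\label{preview}
Let $\F$ be a factorization finite monoidal category and let $\B$ be an incidence bi-algebra of $\F$. This notion (Definition \ref{incdef}) covers the bi-algebra $\B^{iso}$ of \cite{HopfII} and its versions with symmetry factors. Let $\I$ be the two-sided ideal generated by all $[\id_X]-1$, and put $\HH=\B/\I$.

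\begin{thm}
\label{mainA}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\I$ is a co-ideal and $\HH$ has an antipode.
\item[(b)] $\I$ is a co-ideal and $\HH$ is connected.
\item[(c)] Every idempotent of $\F$ is an identity.
\end{enumerate}
For a Feynman category, symmetric or non-$\Sigma$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] No vertex has an idempotent endomorphism other than its identity.
\item[(e)] The Feynman category is almost connected for one, or equivalently for every, definite degree function.
\end{enumerate}
\end{thm}

\begin{thm}
\label{mainB}
Whenever $\I$ is a co-ideal, $\HH$ is the algebra of a free partially commutative monoid, and it embeds as a bi-algebra into a Hopf algebra. If $\F$ is symmetric, $\HH$ is a polynomial algebra.
\end{thm}

For a Feynman category, let $C\subset\B$ be spanned by the classes of those morphisms between vertices that are factors of an idempotent of a vertex. Let $W$ be the set of all other classes of morphisms whose target is a vertex. An idempotent $e$ has a square matrix $A_e$, which records the co-product of its left factors; see \eqref{matrix}. The Hopf envelope $\Env(\B)$ is the universal Hopf algebra receiving a bi-algebra map from $\B$.

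\begin{thm}
\label{mainC}
Let $\B$ be an incidence bi-algebra of any factorization finite Feynman category. Then $\B\to\Env(\B)$ is injective. Moreover:
\begin{enumerate}
\item In the symmetric case $\Env(\B)=\B[(\det A_e)^{-1}]$, where $e$ runs over the idempotents of the vertices, identities included.
\item In the non-$\Sigma$ case $\Env(\B)=H(C)\amalg R\langle W\rangle$ as an algebra, where $H(C)$ is the free Hopf algebra on the co-algebra $C$.
\end{enumerate}
\end{thm}

\subsection{Bi-algebra structures on isomorphism classes}

\subsubsection{Factorizations}
Two morphisms are isomorphic if they differ by composition with isomorphisms on both sides. The classes $[\phi]$ form a monoid $\Cl(\F)$ under $\ot$. A factorization of $\phi$ is a pair $(\phi_0,\phi_1)$ with $\phi=\phi_0\phi_1$. It is isomorphic to $(\phi_0\sigma^{-1},\sigma\phi_1)$ for each isomorphism $\sigma$. Let $d(\phi)$ be the number of isomorphism classes of factorizations of $\phi$. The category is \emph{factorization finite} if every $d(\phi)$ is finite. This is assumed throughout.

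\begin{df}
\label{incdef}
An \emph{incidence bi-algebra} of $\F$ is the monoid algebra $\B=R[\Cl(\F)]$ with a bi-algebra structure such that
\begin{enumerate}
\item $\eps[\phi]$ is $1$ if $\phi$ is invertible and $0$ otherwise;
\item $\Delta[\phi]$ has non-negative coefficients, and the tensors occurring in it are exactly the $[\phi_0]\ot[\phi_1]$ with $\phi=\phi_0\phi_1$.
\end{enumerate}
\end{df}

As there are no cancellations, the tensors occurring in $\Delta^{(n)}[\phi]$ are exactly the $[\phi_1]\ot\dots\ot[\phi_n]$ with $\phi=\phi_1\cdots\phi_n$.

\begin{ex}
The co-product $\Delta^{iso}$ of \cite{HopfII} counts each class of factorizations once. The co-product of \cite{DecI,DecII} weights it by $1/|\Aut(\phi_0,\phi_1)|$, where $\Aut(\phi_0,\phi_1)$ is the group of those $\sigma$ that fix the pair. For a Feynman category in which these groups are finite, the second choice gives an incidence bi-algebra over $\Q$. Indeed, both iterated co-products count three-step factorizations weighted in the same way, and the groupoid of factorizations of $\phi\ot\psi$ is the product of those of $\phi$ and $\psi$ \cite[\S2.3]{HopfII}. If the groups are trivial, the two choices agree and are defined over $\Z$.
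\end{ex}

\begin{rmk}
We allow weights because the unweighted sum need not be co-associative when these groups are non-trivial. Take objects and morphisms $X\xrightarrow{a}Y\xrightarrow{b}Y'\xrightarrow{c}Z$. Let $\Hom(Y,Y)=G$ be a finite group acting freely and transitively on $\Hom(Y,Y')$. Let all other endomorphism sets and forward Hom-sets be points, with no backward morphisms. Without weights, $[c]\ot[b]\ot[a]$ has coefficient $|G|$ in $(\Delta\ot\id)\Delta[cba]$ and coefficient $1$ in $(\id\ot\Delta)\Delta[cba]$. The same happens in the Feynman category freely generated by this category. Our results hold for every choice satisfying Definition \ref{incdef}.
\end{rmk}

\subsubsection{The quotient by the identities}

\begin{df}
A \emph{positive bi-algebra} is a monoid algebra $R[M]$ with a bi-algebra structure such that $\eps(m)=0$ for $m\in M\setminus\{1\}$ and each $\Delta(m)$ has non-negative coefficients. It is \emph{connected} if for each $m\in M$ there is an $n$ such that every tensor occurring in $\Delta^{(n)}(m)$ has an entry equal to $1$.
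\end{df}

The last condition then holds for all larger $n$. It is the usual co-nilpotence.

\begin{lem}
\label{quotient}
The ideal $\I$ is a co-ideal if and only if identities factor only into isomorphisms. In that case $\HH$ is a positive bi-algebra. It is connected if and only if, for each $\phi$, the factorizations of $\phi$ into non-invertible morphisms have bounded length.
\end{lem}

\begin{proof}
We have $\HH=R[M]$, where $M$ is the quotient of $\Cl(\F)$ by the relations $[\id_X]=1$. Since $\eps$ vanishes on $\I$, a class $[\phi]$ maps to $1\in M$ exactly when $\phi$ is invertible. Now $\I$ is a co-ideal if and only if each $\Delta[\id_X]$ maps to $1\ot1$ in $\HH\ot\HH$. By positivity, this forces all factors of $\id_X$ to be invertible. Conversely, if they are, the co-unit axiom gives $\Delta[\id_X]=[\id_X]\ot[\id_X]$. The remaining assertions follow from the description of $\Delta^{(n)}[\phi]$.
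\end{proof}

\subsubsection{Matrices of left factors}
Let $m$ be a basis element of $\B$ or of a positive bi-algebra. Let $L(m)$ be the finite set of those $a$ for which some $a\ot b$ occurs in $\Delta(m)$. It contains $m$. If $a\ot b$ occurs in $\Delta(m)$ and $a'\ot b'$ occurs in $\Delta(a)$, then $a'\ot b'\ot b$ occurs in $(\id\ot\Delta)\Delta(m)$, so $a'\in L(m)$. There is thus a square matrix $A=A_m$ with
\begin{equation}
\label{matrix}
\Delta(a)=\sum_{a'\in L(m)}a'\ot A_{a'a}\qquad(a\in L(m)).
\end{equation}
The co-algebra axioms give
\begin{equation}
\label{mult}
\Delta(A_{a''a})=\sum_{a'}A_{a''a'}\ot A_{a'a},\qquad \eps(A_{a'a})=\delta_{a'a}.
\end{equation}

\subsection{Idempotents and long factorizations}

Call $\psi$ \emph{recurrent} if it is a factor of an idempotent, that is, if some composite $a\psi b$ is idempotent. This depends only on $[\psi]$. Identities are recurrent, and so are factors and tensor products of recurrent morphisms. The recurrent classes therefore span a sub-bi-algebra $\Brec\subset\B$.

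The next lemma adapts the pigeonhole argument for M\"obius categories \cite{CLL} to arbitrary automorphism groups. The idempotent is produced as in \cite{Azumaya}.

\begin{lem}
\label{long}
If $\phi=\phi_1\cdots\phi_n$ with $n\ge d(\phi)$, then some $\phi_j$ is recurrent.
\end{lem}

\begin{proof}
Put $\beta_i=\phi_1\cdots\phi_i$ and $\alpha_i=\phi_{i+1}\cdots\phi_n$ for $0\le i\le n$. Two of the factorizations $(\beta_i,\alpha_i)$ are isomorphic, say $\alpha_j=\sigma\alpha_i$ and $\beta_j=\beta_i\sigma^{-1}$ with $i<j$. The endomorphism $x=\sigma\phi_{i+1}\cdots\phi_j$ satisfies $x\alpha_j=\alpha_j$ and $\beta_jx=\beta_j$.

The pairs $(\beta_j,x^k)$ are factorizations of $\beta_j$, so two of them are isomorphic. Hence $x^k=tx^{k+1}$ for some $k$ and some endomorphism $t$, and so $x^N=t^Nx^{2N}$ for $N\ge k$. The factorizations $(x^k,\alpha_j)$ of $\alpha_j$ give the same conclusion on the other side. For large $N$, the power $z=x^N$ thus satisfies $z=uz^2=z^2v$ for some $u,v$. Then $uz=uz^2v=zv$, and $(uz)^2=uz\cdot zv=uz$. This idempotent has $\phi_j$ as a factor.
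\end{proof}

\subsection{Positive bi-algebras}

\subsubsection{Unique factorization}
Let $R[M]$ be a positive bi-algebra. Since $\eps$ is multiplicative, $ab=1$ in $M$ implies $a=b=1$. The co-unit axiom gives the following.
\begin{itemize}
\item[($\dagger$)] For $m\neq1$, the tensors occurring in $\Delta^{(r)}(m)$ with at most one entry different from $1$ are the $r$ tensors $1\ot\dots\ot m\ot\dots\ot1$. Each has coefficient $1$.
\end{itemize}
Call $p\ne1$ \emph{prime} if it is not a product of two elements different from $1$. Let $P$ be the set of primes.

\begin{thm}
\label{trace}
Every element of $M$ is a product of primes, and these primes are unique up to order. The monoid $M$ is presented by the generators $P$ and those relations $pq=qp$ that hold in it.
\end{thm}

After the first two steps below, the problem concerns a congruence compatible with the shuffle product. Such congruences were studied by Duchamp and Luque \cite{DL}, who showed that in characteristic zero they lead to partial commutations. We give a direct argument, ending with the projection lemma of \cite{CP}.

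\begin{proof}
\emph{Step 1: existence.} The map $\nu=(\zeta\ot\zeta)\Delta$ is multiplicative, and $\nu(m)\ge2$ for $m\neq1$ by ($\dagger$). If $m$ is a product of $n$ elements different from $1$, then $2^n\le\nu(m)$. Such a product of maximal length consists of primes.

\emph{Step 2: uniqueness up to order.} Let $m=p_1\cdots p_n=q_1\cdots q_r$ be two products of primes, with $m\ne 1$. By positivity, $q_1\ot\dots\ot q_r$ occurs in $\prod_j\Delta^{(r)}(q_j)=\Delta^{(r)}(m)$. It is therefore a product $t_1\cdots t_n$, with $t_i$ occurring in $\Delta^{(r)}(p_i)$. Each $t_i$ has at least one entry different from $1$. As $q_j$ is prime, exactly one $t_i$ has such an entry in position $j$. Hence $n\le r$, and by symmetry $n=r$. Each $t_i$ then has exactly one such entry, which is $p_i$ by ($\dagger$). So the $q_j$ are a permutation of the $p_i$.

In particular the number of prime factors is an additive length on $M$.

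\emph{Step 3: subwords.} Apart from $p\ot1$ and $1\ot p$, every tensor occurring in $\Delta(p)$ has total length at least $2$. The part of $\Delta(p_1\cdots p_n)$ of total length $n$ is therefore
\[
\sum_{J\subset\{1,\dots,n\}}p_J\ot p_{J^c},
\]
where $p_J$ is the ordered product over $J$. This sum depends only on the value of the word $p_1\cdots p_n$ in $M$. We draw two consequences.
\begin{itemize}
\item[(i)] If two words $u,v$ in $P$ have the same value, then so do their subwords $u|_Q$ and $v|_Q$ on any set $Q\subset P$ of letters. To see this, select the unique term whose left entry has all its primes in $Q$ and whose right entry has none.
\item[(ii)] For $a\in P$, let $\partial_a$ be the derivation of $R\langle P\rangle$ that sends $a$ to $1$ and all other letters to $0$. Then $\partial_a$ descends to $R[M]$. To see this, select the terms with right entry $a$.
\end{itemize}

\emph{Step 4: two letters.} Let $a,b$ be primes with $ab\neq ba$. We claim that distinct words in $a,b$ have distinct values. Let $u\ne v$ be a shortest counterexample. By Step 2 the two words have the same letters, with multiplicity. Shorter words have linearly independent values, so (ii) gives $\partial_au=\partial_av$ in $R\langle a,b\rangle$. Suppose that $a$ occurs $s\ge2$ times, and write $u=a^{i_0}ba^{i_1}\cdots ba^{i_k}$. Then
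\[
\partial_a^{s-1}u=(s-1)!\sum_{j=0}^k i_j\,b^jab^{k-j}.
\]
Thus $\partial_au$ determines $u$, which gives the contradiction $u=v$. The same applies to $b$. So each letter occurs at most once, and $\{u,v\}=\{ab,ba\}$. This was excluded.

\emph{Step 5: the presentation.} Let $u,v$ be words with the same value. They have the same letters with multiplicity. By (i) and Step 4, they also have the same subword on each non-commuting pair of letters. We show by induction on length that words with these two properties differ by commutations. Let $a$ be the first letter of $u$. Every letter preceding the first $a$ of $v$ commutes with $a$, so this $a$ can be moved to the front. This move, followed by deleting the initial $a$ from both words, preserves both properties.
\end{proof}

\subsubsection{Antipodes force connectedness}

\begin{thm}
\label{rigid}
A positive bi-algebra has an antipode if and only if it is connected.
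\end{thm}

The model is Lazard's theorem that an algebraic group whose underlying variety is an affine space is unipotent \cite{Lazard}. We use the familiar idea of proving this by counting points over finite fields. Compare also \cite[Question 0.4]{BGZ}, which asks whether a Hopf algebra that is connected graded as an algebra must be connected as a co-algebra.

\begin{proof}
If $R[M]$ is connected, the series $\sum_{n\ge0}(\eps-\id)^{*n}$ is finite on each element and defines an antipode. Conversely, let $S$ be an antipode and fix $m\in M$.

\emph{Step 1: reduction to finitely many primes.} Let $E$ be the finite set of middle entries of the tensors occurring in $\Delta^{(3)}(m)$. It contains $m$. Suppose $b\in E$ and $b'\ot b''$ occurs in $\Delta(b)$. Then some $a\ot b'\ot b''\ot c$ occurs in $\Delta^{(4)}(m)$, and co-associativity gives $b',b''\in E$.

Let $Q$ be the finite set of prime factors of the elements of $E$, and let $M_Q$ be the submonoid it generates. Let $b=uqv\in E$ with $q$ prime. If $q'\ot q''$ occurs in $\Delta(q)$, then $uq'v\ot q''$ occurs in $\Delta(b)$, so $q',q''\in M_Q$. Hence $R[M_Q]$ is a sub-bi-algebra containing $m$.

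By Theorem \ref{trace}, the projection $\pi\colon R[M]\to R[M_Q]$ that kills $M\setminus M_Q$ is an algebra map. Applying it to the antipode equations shows that $\pi S$ is an antipode of $R[M_Q]$. Let $\Lambda\subset R$ be the subring generated by the finitely many coefficients of $\Delta(q)$ and $\pi S(q)$ for $q\in Q$. Then $\Lambda[M_Q]$ is a Hopf algebra over $\Lambda$, and it contains the entries of $A=A_m$.

\emph{Step 2: counting characters.} Put $N=\zeta(A)-1$, a matrix over $\Lambda$ of size $n=|L(m)|$. Let $\mathfrak n$ be a maximal ideal of $\Lambda$. Since $\Lambda$ is a finitely generated ring, $k=\Lambda/\mathfrak n$ is a finite field, say of characteristic $p$.

The $\Lambda$-algebra maps $\Lambda[M_Q]\to k$ form a group under convolution. By Theorem \ref{trace}, their values on $Q$ can be prescribed freely. The group thus has order $|k|^{|Q|}=p^s$. By \eqref{mult}, $\chi\mapsto\chi(A)$ is a representation of it. Hence $(1+N)^{p^s}\equiv1$ modulo $\mathfrak n$, that is, $N^{p^s}\equiv0$. So $N$ is nilpotent over $k$, and $N^n\equiv0$ modulo $\mathfrak n$. The maximal ideals of a finitely generated domain intersect in zero. Therefore $N^n=0$.

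\emph{Step 3: positivity.} By \eqref{matrix},
\[
\bigl(\zeta\ot(\zeta-\eps)^{\ot n}\bigr)\Delta^{(n+1)}(m)=\sum_{a\in L(m)}(N^n)_{am}=0 .
\]
The left side is the sum of the coefficients of those tensors whose last $n$ entries all differ from $1$. These coefficients are non-negative, so all of them vanish.
\end{proof}

\subsection{The Hopf criterion}

\begin{proof}[Proof of the equivalence of (a), (b) and (c) in Theorem \ref{mainA}]
Conditions (a) and (b) are equivalent by Lemma \ref{quotient} and Theorem \ref{rigid}. An idempotent $e$ other than an identity is non-invertible, and $e=e^n$ for all $n\ge1$. So (b) implies (c) by Lemma \ref{quotient}.

Assume (c). If $ri$ is an identity, then $ir$ is idempotent and hence an identity. Thus identities factor only into isomorphisms, and all recurrent morphisms are invertible. By Lemma \ref{long}, a factorization of $\phi$ into non-invertible morphisms has length less than $d(\phi)$. Lemma \ref{quotient} gives (b).
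\end{proof}

Theorem \ref{rigid} makes no use of composition. It therefore also gives the converse to the existence of the antipode in \cite{CK}. The terminology in the next statement is that of \cite{DecII}.

\begin{cor}
Let $X$ be a locally finite, complete, monoidal decomposition space whose degenerate edges are group-like. Set these edges equal to $1$ in its rational incidence bi-algebra. The quotient has an antipode if and only if $X$ is M\"obius.
\end{cor}

\begin{proof}
The quotient is a positive bi-algebra, in which an edge becomes $1$ exactly when it is degenerate. A simplex is non-degenerate exactly when all its principal edges are \cite[\S2]{DecII}. So the quotient is connected if and only if the non-degenerate simplices with any given long edge have bounded dimension. Under the stated hypotheses, this is the M\"obius condition.
\end{proof}

\subsection{Feynman categories: reduction to the vertices}

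\subsubsection{The axioms}
A Feynman category consists of a symmetric monoidal category $\F$, a groupoid $\V$ of \emph{vertices}, and a functor $\V\to\F$. Apart from a size condition, one requires that the induced functors
\[
\text{(i)}\quad\V^{\ot}\to\Iso(\F),\qquad\qquad
\text{(ii)}\quad\Iso(\F\downarrow\V)^{\ot}\to\Iso(\F\downarrow\F)
\]
be equivalences \cite[\S1.3]{HopfII}. Here $(-)^\ot$ is the free symmetric monoidal category. In the non-$\Sigma$ version the word ``symmetric'' is dropped.

By (i), each object is isomorphic to a tensor word in vertices, of a well-defined length. A morphism is \emph{basic} if its target is a vertex, and its \emph{arity} is the length of its source. We use three consequences of the axioms.
\begin{enumerate}
\item[(F1)] $\Cl(\F)$ is the free commutative monoid, or in the non-$\Sigma$ case the free monoid, on the basic classes. We call the letters of $[\phi]$ the \emph{components} of $\phi$.
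\item[(F2)] Every morphism into $Y\ot Y'$ has the form $(g\ot g')\sigma$, with $\sigma$ invertible and $g,g'$ having targets $Y,Y'$.
\item[(F3)] Let $\U$ be the category of vertices with all $\F$-morphisms between them. The functor $\U^\ot\to\F$ is faithful. Its image contains every morphism between tensor words whose components are all unary.
\end{enumerate}
The first two restate (ii). The claim about the image in (F3) follows from (F2) and (i). For faithfulness, suppose $(\bigotimes g_i)\tau=(\bigotimes g_i')\tau'$, with permutations $\tau,\tau'$. Then $(\tau'\tau^{-1},\id)$ is an isomorphism of arrows from $\bigotimes g_i$ to $\bigotimes g_i'$. By (ii), it comes from a permutation and from isomorphisms of components. Axiom (i), applied to the targets, shows that this permutation and the target isomorphisms are trivial. Applied to the sources, it then gives $\tau=\tau'$ and $g_i=g_i'$.

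\subsubsection{Recurrent morphisms are unary}
The main point is to exclude components of arity $0$. The argument extends one used for identities in \cite[\S1.6]{HopfII}.

\begin{prop}
\label{vertex}
In a factorization finite Feynman category, every idempotent is conjugate to a tensor product of idempotents of vertices. A morphism is recurrent if and only if its components are unary and recurrent in $\U$. Consequently $C$ is a sub-co-algebra, and $\Brec$ equals $\Sym C$ in the symmetric case and $TC$ in the non-$\Sigma$ case.
\end{prop}

\begin{proof}
Call a morphism an \emph{insertion} if it is isomorphic to some $\id_Y\ot u\ot\id_{Y'}$, where $u\colon\unit\to\ast$ is basic of arity $0$. An insertion raises length by one. We have
\[
(\id_Y\ot u\ot\id_{Y'})(g\ot g')=(g\ot\id_\ast\ot g')(\id\ot u\ot\id).
\]
By (F2), any composite $\iota h$, with $\iota$ an insertion, can thus be rewritten as $h^+\iota'$, with $\iota'$ an insertion.

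Suppose that a factor of an idempotent $e$ has a component of arity $0$. Then some insertion is a factor of $e$. After rewriting, $e=h\iota$ with $\iota$ an insertion. If $e=h_n\iota_n\cdots\iota_1$ with insertions $\iota_j$, then
\[
e=e^2=h\,\iota\,h_n\,\iota_n\cdots\iota_1=h\,h_n^+\,\iota_{n+1}\iota_n\cdots\iota_1 .
\]
By induction, $e$ factors through objects of unbounded length. This contradicts $d(e)<\infty$.

Now let $e=a\psi b$ be idempotent. All components of $a$, $\psi$ and $b$ have arity at least $1$, so none of these morphisms raises length. Since $e$ is an endomorphism, all the components are unary. Replace the objects by isomorphic tensor words. By (F3), the equations $e=a\psi b$ and $e^2=e$ then hold in $\U^\ot$. The permutation underlying $e$ is idempotent and hence trivial. So $e=\bigotimes e_i$, with $e_i$ idempotent in $\U$, and each component of $\psi$ is a factor of some $e_i$.

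Conversely, tensor products of recurrent morphisms are recurrent. A factor of a unary recurrent morphism is recurrent, so it preserves length and is itself unary. The last assertion now follows from (F1).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mainA}]
Proposition \ref{vertex} shows that (c) and (d) are equivalent. A definite degree function is an integer function of constant sign that is additive for $\circ$ and $\ot$ and vanishes on isomorphisms. The zero function is an example. If (b) holds, the degree zero part of $\HH$ is connected for every such function. Conversely, suppose that the category is almost connected for one of them. An idempotent $e$ has degree zero, and $[e]^{\ot n}$ occurs in $\Delta^{(n)}[e]$ for all $n$. Hence $[e]=1$ in $\HH$, so $e$ is invertible and is an identity.
\end{proof}

\section{Beyond the connected case: Hopf envelopes}
\label{envelopes}

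\subsection{Convolution inverses}
Let $f$ be an algebra map from a bi-algebra to an algebra. We use two standard facts, which are proved exactly as for antipodes.
\begin{enumerate}
\item[(C1)] A convolution inverse of $f$ is an anti-algebra map.
\item[(C2)] If $s$ is an anti-algebra map, the elements on which $s*f=f*s=\eps$ form a subalgebra.
\end{enumerate}
The next lemma uses Takeuchi's geometric series \cite{Takeuchi}, with $\Brec$ in place of the co-radical; see \cite{KM} for general filtrations of this kind.

\begin{lem}
\label{invert}
Let $\B$ be any incidence bi-algebra and let $K$ be an algebra. A linear map $f\colon\B\to K$ is convolution invertible if its restriction to $\Brec$ is.
\end{lem}

\begin{proof}
Extend the inverse of the restriction to a map $g$ that vanishes on the non-recurrent classes. Then $h=\eps-f*g$ vanishes on $\Brec$. By Lemma \ref{long}, $h^{*n}[\phi]=0$ for $n\ge d(\phi)$. So $g*\sum_nh^{*n}$ is a right inverse of $f$. A left inverse is obtained in the same way.
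\end{proof}

\subsection{The envelope and the embedding}
We recall Manin's construction \cite{Manin} in order to see that it works over $R$. Given a bi-algebra $B$, let $B_n$ be $B$ for even $n\geq 0$ and $B^{op,cop}$ for odd $n$. The free product of the $B_n$ is a bi-algebra. The identity maps $B_n\to B_{n+1}$ induce an endomorphism $S$ of it that reverses products and co-products. Then $\Env(B)$ is the quotient by the relations
\begin{equation}
\label{relations}
\sum S(b_{(1)})b_{(2)}=\eps(b)=\sum b_{(1)}S(b_{(2)})\qquad(b\in B_n).
\end{equation}
Under $\Delta$, the left side goes to $\sum S(b_{(2)})b_{(3)}\ot S(b_{(1)})b_{(4)}$. Under $S$, it goes to the right side for $S(b)$. Both reduce to $\eps(b)$, and the right side is treated likewise. So $\Delta$ and $S$ descend, as does $\eps$, and $S$ is an antipode by (C2). A bi-algebra map $f$ from $B$ to a Hopf algebra $K$ extends uniquely to $\Env(B)$, by $S_K^nf$ on $B_n$. In particular $\Env(TC)$ is Takeuchi's free Hopf algebra $H(C)$ \cite{Takeuchi}.

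The following argument is modelled on the Magnus embedding of a free group into power series.

\begin{prop}
\label{embed}
Let $\mathfrak m=\ker\eps\subset B$. If $\bigcap_k\mathfrak m^k=0$, then $B\to\Env(B)$ is injective.
\end{prop}

\begin{proof}
Let $f_0\colon B\to\hat B=\varprojlim B/\mathfrak m^k$ be the canonical injection. Suppose that $f_n\colon B_n\to\hat B$ is an algebra map preserving the augmentation. The series $\sum_k(\eps-f_n)^{*k}$ converges on each element and is the convolution inverse of $f_n$. By (C1), it is an algebra map $f_{n+1}\colon B_{n+1}\to\hat B$, and it again preserves the augmentation. Together the $f_n$ respect \eqref{relations}. So the injection $f_0$ factors through $\Env(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
The algebra structure is given by Lemma \ref{quotient} and Theorem \ref{trace}. If $\F$ is symmetric, all primes commute. The ideal $\mathfrak m^k$ is spanned by the elements of length at least $k$, so Proposition \ref{embed} applies.
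\end{proof}

For a Feynman category, (F1) shows that $\B$ is the free or the free commutative algebra on the elements $x-\eps(x)$, where $x$ runs over the basic classes. Proposition \ref{embed} thus gives the injectivity in Theorem \ref{mainC}.

\subsection{Reduction to the recurrent part and the non-$\Sigma$ case}

\begin{prop}
\label{pushout}
For every incidence bi-algebra, $\Env(\B)$ is the pushout of algebras $K=\Env(\Brec)\amalg_{\Brec}\B$.
\end{prop}

\begin{proof}
The co-products and co-units of the two factors make $K$ a bi-algebra. The restriction of the canonical map $j\colon\B\to K$ to $\Brec$ is convolution invertible, with inverse given by the antipode of $\Env(\Brec)$. By Lemma \ref{invert} and (C1), $j$ has an inverse $s$, which is an anti-algebra map. By uniqueness of inverses, $s$ agrees on $\Brec$ with that antipode. The two maps therefore glue to an anti-algebra map $K\to K$, which is an antipode by (C2). Finally, a bi-algebra map from $\B$ to a Hopf algebra extends uniquely from $\Brec$ to $\Env(\Brec)$, and hence uniquely to $K$.
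\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}(2)]
By (F1) and Proposition \ref{vertex}, $\Brec=TC$ and $\B=TC\amalg R\langle W\rangle$. The pushout is thus $H(C)\amalg R\langle W\rangle$.
\end{proof}

\subsection{Determinants and the symmetric case}
Over a field, a commutative bi-algebra becomes Hopf when all its group-like elements are inverted \cite{Takeuchi}. Here we work over $R$ and exhibit a family that suffices and involves only unary morphisms.

\begin{proof}[Proof of Theorem \ref{mainC}(1)]
As $\B$ is commutative, \eqref{mult} shows that each $\det A_e$ is group-like. So the localization $K=\B[(\det A_e)^{-1}]$ is a bi-algebra. Every bi-algebra map from $\B$ to a Hopf algebra inverts group-like elements, and so extends uniquely to $K$. It remains to construct an antipode on $K$. Let $j\colon\B\to K$ be the canonical map.

Each basis element $[\psi]$ of $C$ lies in some $L([e])$, with $e$ an idempotent of a vertex. Indeed, if $e'=a\psi b$ is idempotent in $\U$, then so is $e=\psi(be'a)$.

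Consider the $K$-linear endomorphism
\[
\rho(c\ot x)=\sum c_{(1)}\ot j(c_{(2)})\,x
\]
of $C\ot K$. It preserves the submodule spanned by $L([e])$ and acts on it by the invertible matrix $A_e$. On a finite sum of these submodules $\rho$ is therefore surjective. It is also injective there, because the module is finitely generated and $K$ is commutative. These sums exhaust $C\ot K$, so $\rho$ is bijective.

Under the identification $\Hom_R(C,K)=\Hom_K(C\ot K,K)$, composition with $\rho$ is the map $g\mapsto g*j$. Thus right multiplication by $j|_C$ is bijective on the convolution algebra, and $j|_C$ has a two-sided inverse. Extend this inverse multiplicatively to $\Sym C=\Brec$. By (C2), the extension is inverse to $j|_{\Brec}$.

By Lemma \ref{invert} and (C1), $j$ has an inverse $s\colon\B\to K$, which is an algebra map. It sends $\det A_e$ to $(\det A_e)^{-1}$, so it extends to an algebra map $S\colon K\to K$. The algebra maps $S*\id$ and $\id*S$ agree with $\eps$ on $\B$, and hence on $K$.
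\end{proof}

\begin{rmk}
Under the conditions of Theorem \ref{mainA}, $C$ is spanned by the group-like identities of the vertices. Both parts of Theorem \ref{mainC} then reduce to inverting these identities, as in \cite{KM}.
\end{rmk}

\section{Examples}
\label{examples}
In the following examples factorizations have no non-trivial automorphisms. We take $R=\Z$ and the co-product $\Delta^{iso}$.

\subsection{Surjections with idempotent labels}
Let $\{1,e\}$ be the monoid with $e^2=e$. Take finite sets as objects, and as morphisms the surjections whose source is labeled by this monoid. Labels multiply under composition. This is a Feynman category with one vertex, and its identities factor only into isomorphisms. The algebra $\B$ is polynomial on the classes $x_{ij}$ of maps to a point with $i$ labels $1$ and $j$ labels $e$, where $i+j\ge1$.

Put $x=x_{10}$ and $y=x_{01}$. Then
\[
\Delta x=x\ot x,\qquad\Delta y=x\ot y+y\ot(x+y),\qquad\det A_e=x(x+y).
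\]
In $\HH$ the element $1+y$ is group-like and not invertible, so there is no antipode. Theorem \ref{mainC} gives the Hopf algebra $\B[x^{-1},(x+y)^{-1}]$. By the Fa\`a di Bruno formula, its rational characters are the invertible formal maps
\[
(s,t)\mapsto\bigl(f(s,t),f(t,t)\bigr),\qquad f=\sum x_{ij}\frac{s^it^j}{i!\,j!},
\]
and $\det A_e$ is the Jacobian determinant at the origin.

\subsection{A retraction and $GL_2$}
Let $\U$ have two objects $a,b$, and let it be generated by $i\colon a\to b$ and $r\colon b\to a$ with $ri=\id_a$. Take the symmetric Feynman category $\F=\U^\ot$. Here $\I$ is not a co-ideal. Put $x=[\id_a]$, $y=[\id_b]$ and $z=y+[ir]$. Then $\B=\Z[x,r,i,z,y]$, the element $y$ is group-like, and
\begin{align*}
\Delta x&=x\ot x+r\ot i,&\Delta r&=x\ot r+r\ot z,\\
\Delta i&=i\ot x+z\ot i,&\Delta z&=i\ot r+z\ot z.
\end{align*}
The idempotents $\id_a$, $\id_b$ and $ir$ have determinants $xz-ri$, $y$ and $y(xz-ri)$. So $\Env(\B)$ is the coordinate ring of $GL_2\times GL_1$.

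Setting all group-like elements equal to $1$ leaves the coordinate ring of $SL_2$, which is not connected. For a pathlike bi-algebra this quotient is connected \cite{KM}. Factorization finiteness alone therefore does not make $\B$ pathlike; compare \cite[Theorem 5.12]{KM}.

\subsection{Partial commutations}
Every free partially commutative monoid $M$ occurs in Theorem \ref{mainB}. Take as objects the elements of $M$ with each occurrence of a letter marked by $0$ or $1$. Order the markings of each element componentwise, and use concatenation as the tensor product. The factorizations of a morphism correspond to the subsets of the positions at which the mark changes. Hence $\HH=\Z[M]$, with all generators primitive.

\subsection{Positive characteristic}
For a finite group $G$, make $G\sqcup(G\times G)$ into a monoid with group of units $G$ by
\[
g(a,b)=(ga,b),\qquad(a,b)g=(a,bg),\qquad(a,b)(c,d)=(a,d).
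\]
Let $\U$ be the corresponding category with one object, and let $\F=\U^\ot$. The pairs are idempotent and form a single class $s$. Each pair has $|G|^2$ factorizations into two pairs, and $G$ permutes these freely. Thus $\HH=\Z[s]$, with
\[
\Delta s=s\ot1+1\ot s+|G|\,s\ot s.
\]
There is no antipode over $\Z$, but there is one modulo each prime dividing $|G|$. So Theorem \ref{mainA} does not carry over to positive characteristic.

\section{Summary and outlook}
\label{summary}

\subsection{Main results}
For a Feynman category, the unary morphisms decide the outcome. If the vertices have no idempotents besides their identities, $\HH$ is a connected Hopf algebra. If they have others, $\HH$ is not a Hopf algebra. In either case $\B$ embeds into the Hopf algebra of Theorem \ref{mainC}. The criterion by idempotents and the unique factorization in $\HH$ need neither the Feynman axioms nor a grading.

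\subsection{Outlook}
Our arguments use positivity of the structure constants. They do not cover Feynman categories enriched in vector spaces, where cancellations occur. Modulo a prime, the last example shows that a criterion must take multiplicities into account as well as idempotents. We leave both cases open.

\end{document}
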